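\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\rm d}}
\def\mD{{\mathbb D}_*}
\def\mT{{\mathbb T}}
\def\mC{{\mathbb C}}
\def\mE{{\mathbb E}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title[Aggregate Loewner evolution from a smooth seed]{Gaussian fluctuations of aggregate Loewner evolution from an arbitrary smooth seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the fluctuations of the regularized aggregate Loewner evolution ${\rm ALE}(\alpha,\eta)$, $\alpha+\eta\leq1$, started from an arbitrary smooth cluster. As long as the Hastings--Levitov equation has a regular solution, the cluster follows it with a quantitative error, and the rescaled error converges to the Gaussian solution of a linear equation of order one with variable coefficients. For $\alpha+\eta<1$ this field is logarithmically correlated, with an explicit local variance. The regularization needed is no stronger than in the known case of a disc.
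\end{abstract}
\maketitle

\section{Introduction and Main Result}

Let $\mD=\{|z|>1\}$, and let $\mT$ be the unit circle, with the angular measure $\dif\theta$ normalized to have mass one. For a real function $w$ on $\mT$, put
$$
H(z)=\frac{z+1}{z-1},\qquad H_\theta(z)=H(ze^{-i\theta}),\qquad \cH[w](z)=\int_\mT H_\theta(z)w(\theta)\dif\theta .
$$
A particle of capacity $c>0$ is described by a univalent map $F_c:\mD\to\mD$. We fix a measurable family of such maps and assume that
\begin{align}\label{P}
\log\frac{F_c(z)}{z}=\int H_\vartheta(z)\,m_c(\dif\vartheta),
\end{align}
where $m_c$ is an even positive measure of mass $c$ carried by $\{|\vartheta|\leq\Lambda\sqrt c\}$, and $\Lambda$ is a constant. This covers the usual symmetric particles: slits, bumps and small discs. Write $F_{c,\theta}(z)=e^{i\theta}F_c(e^{-i\theta}z)$.

Given $\alpha,\eta\in\mathbb R$ and $c,\sigma>0$, the aggregate Loewner evolution ${\rm ALE}(\alpha,\eta)$ (see \cite{STV,NST2}) is the Markov chain $(\Phi_t)$ of univalent maps on $\mD$ which jumps
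\begin{align}\label{ALE}
\Phi\ \longrightarrow\ \Phi\circ F_{c(\theta),\theta}\quad\text{at rate}\quad c^{-1}|\Phi'(e^{\sigma+i\theta})|^{-\eta}\dif\theta,\qquad c(\theta):=c|\Phi'(e^{\sigma+i\theta})|^{-\alpha}.
\end{align}
The cluster is $K_t=\mC\setminus\Phi_t(\mD)$, and $K_0$ is called the seed. The case $\eta=0$ is the regularized Hastings--Levitov model ${\rm HL}(\alpha)$, and ${\rm ALE}(2,-1)$ is a continuum Eden model. Put $\zeta=\alpha+\eta$. In \cite{HL}, Hastings and Levitov proposed that growth of this kind is governed, for small particles, by the equation
\begin{align}\label{LK}
\p_t\phi_t(z)=z\phi_t'(z)\,\cH[w_t](z),\qquad w_t(\theta)=|\phi_t'(e^{i\theta})|^{-\zeta}.
\end{align}
Its regularized version is
\begin{align}\label{LKs}
\p_t\phi^\sigma_t(z)=z(\phi^\sigma_t)'(z)\,\cH\big[|(\phi^\sigma_t)'(e^{\sigma+i\,\cdot})|^{-\zeta}\big](z),\qquad |z|\geq e^\sigma .
\end{align}

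For $\alpha=\eta=0$, Norris and Turner \cite{NT} proved that a disc seed grows as a disc, and Silvestri \cite{Si} found the Gaussian fluctuations. In \cite{JST1}, Johansson Viklund, Sola and Turner obtained non-circular limits when the attachment angles have a prescribed law, so that there is no feedback. In \cite{JST2}, the same authors introduced the parameter $\sigma$ and obtained disc limits for $\sigma\gg(\log(1/c))^{-1/2}$. Higgs \cite{Hi} considered seeds with arms in the opposite regime of strongly concentrated growth. The closest results are those of Norris, Silvestri and Turner \cite{NST1,NST2}, who treated all $\zeta\leq1$ for the seed $\Phi_0(z)=z$. They proved the disc limit for $\sigma\geq c^{1/2-\eps}$ if $\zeta<1$ and for $\sigma\geq c^{1/5-\eps}$ if $\zeta=1$. They also proved that the fluctuations are Gaussian for $\sigma\geq c^{1/4-\eps}$ and $\sigma\geq c^{1/6-\eps}$, respectively.

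These proofs use the fact that the limit is an explicit disc, about which the linearized equation is diagonal in the Fourier basis. Whether \eqref{LK} has an existence and stability theory for other data, and whether it then arises from the particle system, is raised in \cite[Section 1.3]{NST2}. The existence result quoted there, due to McEnteggart, is for holomorphic data.

In this paper we treat general seeds, at the level of both the limit shape and the fluctuations. We call $(\phi_t)_{t\leq T}$ a \emph{regular solution} of \eqref{LK} if each $\phi_t$ is univalent on $\mD$, $\lim_{z\to\infty}\phi_t(z)/z\in(0,\infty)$, the boundary values are bounded in $C^{20}(\mT)$ uniformly in $t$, $\phi_t'\neq0$ on $\mT$, and \eqref{LK} holds. (The number $20$ has no significance.) For such a solution, define the real-linear operator
\begin{align}\label{A0}
A^0_ty=(zy)'\,\cH[w_t]-\zeta\phi_t'\,\cH\Big[w_t\Re\frac{(zy)'}{\phi_t'}\Big]
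\end{align}
and the amplitude $G_t(\theta)=|\phi_t'(e^{i\theta})|^{-\alpha-\eta/2}$. Let $\xi$ be a real white noise on $[0,T]\times\mT$. We shall see that the equation
\begin{align}\label{SPDE}
\cY_t=\int_0^tA^0_u\cY_u\dif u+\cM_t,\qquad \cM_t(z):=\int_0^t\!\!\int_\mT\phi_u'(z)H_\theta(z)G_u(\theta)\,\xi(\dif u,\dif\theta),
\end{align}
defines a continuous Gaussian process of holomorphic functions on $\mD\cup\{\infty\}$. Finally, set
$$
\kappa=1\ \text{ if }\zeta<1,\qquad \kappa=\sigma^{-1/2}\ \text{ if }\zeta=1,\qquad \rho=\kappa\sqrt c/\sigma .
$$

\begin{theorem}\label{Main}
Assume \eqref{P} and $\zeta\leq1$. Let $(\phi_t)_{t\leq T}$ be a regular solution of \eqref{LK}, and let $\Phi_0=\phi_0$. There are $\sigma_0,C>0$ such that for $\sigma\leq\sigma_0$, equation \eqref{LKs} has a solution on $[0,T]$, started from $\phi_0$, with $|\phi^\sigma_t(z)-\phi_t(z)|\leq C\sigma|z|$, and the following hold.
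\begin{enumerate}[(i)]
\item (Limit shape) Let $0<\nu<\eps$ and $m\geq1$. Suppose that $\sigma\geq c^{1/2-\eps}$ if $\zeta<1$, and $\sigma\geq c^{1/4-\eps}$ if $\zeta=1$. For all small $c$, with probability at least $1-c^m$, the chain does not explode by time $T$, and for all $t\leq T$ and $|z|\geq e^\sigma$,
\begin{align}\label{LLN}
|\Phi_t(z)-\phi^\sigma_t(z)|\leq c^{-\nu}(\kappa\sqrt c+\rho^2)|z|,\qquad |\Phi_t'(z)-(\phi^\sigma_t)'(z)|\leq c^{-\nu}\rho .
\end{align}
On this event, the Hausdorff distance from $K_t$ to $\mC\setminus\phi_t(\mD)$ is at most $C(\sigma+c^{-\nu}\rho^2)$.

\item (Gaussian fluctuations) Let $\eps>0$, and let $c,\sigma\to0$ with $\sigma\geq c^{1/4-\eps}$ if $\zeta<1$, and $\sigma\geq c^{1/6-\eps}$ if $\zeta=1$. Then for every $r>1$,
$$
\frac{\Phi_t(z)-\phi^\sigma_t(z)}{z\sqrt c}\ \longrightarrow\ \cY_t(z)
$$
in law in the Skorokhod space over $[0,T]$ with values in $C(\{|z|\geq r\}\cup\{\infty\})$.

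\item (Logarithmic correlations) Let $\zeta<1$ and $t\in(0,T]$, and put $v_t=\cY_t/\phi_t'$. Uniformly in $1<|z|,|z'|\leq2$,
\begin{align}\label{COV}
\mE\big[\Re v_t(z)\Re v_t(z')\big]=\frac{|\phi_t'(z/|z|)|^{-\alpha}}{1-\zeta}\,\log\frac1{|z\overline{z'}-1|}+O(1).
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
(a) Every seed bounded by a $C^\infty$ Jordan curve has a regular solution on some interval $[0,T]$. For $\zeta<1$ this is Proposition \ref{Pr}(b). For $\zeta=0$ one has $\phi_t(z)=\phi_0(e^tz)$ for all $t$. For $\zeta=1$, equation \eqref{LK} says that the boundary moves with unit normal speed. Since the Riemann map depends smoothly on a smoothly varying smooth domain, the solution is then regular as long as the parallel curves remain smooth and simple. In particular, for the Eden model with a smooth convex seed the theorem holds for every $T$, and $K_t$ converges to $K_0+t\{|z|\leq1\}$. By (i), a regular solution is determined by its initial value.

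(b) The normal displacement of the boundary, in units of $\sqrt c$, is $|\phi_t'|\Re v_t$. By \eqref{COV}, the coefficient of the logarithm in its covariance is $|\phi_t'|^{2-\alpha}/(1-\zeta)$. For $\alpha=2$ it depends neither on the shape nor on the point.

(c) For $\zeta=1$, part (i) relaxes the condition $\sigma\geq c^{1/5-\eps}$ of \cite{NST2} even for a disc. On the other hand, \cite{NST2} allows asymmetric particles. We make no claim about the unregularized model, or about times after the solution of \eqref{LK} ceases to be regular.
\end{remark}

As in \cite{NST1,NST2}, we split the chain into a drift and a martingale and linearize the drift. The main difficulty is that, on $\mT$, the principal part of \eqref{A0} is
$$
-(1-\zeta)w_t(\theta)\,|\p_\theta|+\Im\cH[w_t](\theta)\,\p_\theta .
$$
Both terms have order one and variable coefficients, and the nonlinear remainder also contains a full derivative. We therefore need a maximal regularity estimate which is uniform in $\sigma$. We obtain it by freezing the coefficients along the drift in each dyadic block, a technique used for Schauder estimates in \cite{CHZ}. The noise is removed by subtracting a stochastic convolution with constant coefficients, as in \cite{DD}. For (iii), we approximate the fundamental solution by a Poisson-type kernel frozen at the source point. This is the first step of Levi's method, as carried out by Xie and Zhang \cite{XZ} for the operators $a\Delta^{1/2}+b\cdot\nabla$.

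Section 2 collects estimates for multipliers and for a single particle. Section 3 studies the linearized equation and constructs $\phi^\sigma$. Theorem \ref{Main} is proved in Section 4.

Throughout, $f\preceq g$ means $f\leq Cg$ with a constant independent of $c$, $\sigma$ and the running variables, and $f\asymp g$ means $f\preceq g\preceq f$. Constants may depend on $\alpha,\eta,\Lambda,T$, on $\phi$, and on exponents that have been fixed.

\section{Preliminaries}

Let $(\Delta_j)_{j\geq0}$ be a smooth Littlewood--Paley decomposition on $\mT$, where for $j\geq1$ the symbol of $\Delta_j$ is supported in $2^{j-1}\leq|l|\leq2^{j+1}$. For $s\in\mathbb R$, let $\cC^s$ be the space of distributions with
$$
\|f\|_s:=\sup_j2^{js}\|\Delta_jf\|_\infty<\infty .
$$
For non-integer $s>0$ this is the H\"older space, and $L^2\subset\cC^{-1/2}$ by Bernstein's inequality. Let $\cC^s_-$ be the subspace of all $f=\sum_{k\geq0}f_kz^{-k}$, regarded also as holomorphic functions on $\mD\cup\{\infty\}$. On this subspace put
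$$
Df=zf'=-i\p_\theta f,\qquad f^\sharp=(zf)'=f+Df,\qquad P_\sigma f(z)=f(e^\sigma z).
$$
On general distributions, $P_\sigma$ denotes the multiplier $e^{-\sigma|l|}$. If $\Pi$ is the projection on nonpositive frequencies, then $\cH[w]=2\Pi w-\int w\,\dif\theta$, and $\Re\cH[w]=w$ on $\mT$. The operators $\cH$ and $P_\sigma$ are bounded on every $\cC^s$, uniformly in $\sigma$, and
\begin{align}\label{Ps}
\|P_\sigma f-f\|_s\preceq\sigma\|f\|_{s+1}.
\end{align}
By Cauchy's estimates and interpolation, if $\sigma\leq1$ and $f$ is holomorphic and bounded by $B$ on $\{|z|>e^{-\sigma/4}\}$, then
\begin{align}\label{Cau}
\|f\|_s\preceq B\sigma^{-s},\qquad s>0 .
\end{align}

We say that a multiplier $\mathfrak m$ is of \emph{type $j$} if it is supported in $2^{j-2}\leq|l|\leq2^{j+2}$ and $|\mathfrak m^{(k)}|\preceq2^{-jk}$ for $k\leq4$. Its kernel $K$ then satisfies
\begin{align}\label{Ker}
\int_\mT|K(\theta)|(1+2^j|\theta|)\dif\theta\preceq1 .
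\end{align}

\begin{lemma}\label{Com}
If $\mathfrak m$ is of type $j$ and $n>|r|+3$, then
$$
\|\mathfrak m(\psi f)-\psi\,\mathfrak mf\|_\infty\preceq2^{-j(r+1)}\|\psi\|_n\|f\|_r .
$$
Moreover, $\|\psi f\|_r\preceq\|\psi\|_n\|f\|_r$.
\end{lemma}
\begin{proof}
For $\psi=e^{il\theta}$ the commutator equals $\psi\,(\mathfrak m(\cdot+l)-\mathfrak m)f$. If $|l|\leq2^{j-3}$, the multiplier in brackets lives on frequencies $\asymp2^j$ and its kernel has $L^1$-norm $\preceq|l|2^{-j}$. This gives the bound $|l|2^{-j(r+1)}\|f\|_r$. If $|l|>2^{j-3}$, both multipliers are bounded on $L^\infty$ and live on frequencies $\preceq|l|$. This gives the bound
$$
\sum_{2^i\preceq|l|}2^{-ir}\|f\|_r\preceq|l|^{|r|+2}\,2^{-j(r+1)}\|f\|_r .
$$
Now sum over $l$, using $|\hat\psi(l)|\preceq(1+|l|)^{-n}\|\psi\|_n$. The same argument applies to $\Delta_0$, and the last assertion follows by taking $\mathfrak m=\Delta_j$.
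\end{proof}

It is convenient to move the circle $|\omega|=e^\sigma$ to $\mT$. With a map $\Phi$ we associate
\begin{align}\label{Y}
Y(z)=\frac{\Phi(e^\sigma z)}{e^\sigma z},\qquad\text{so that}\qquad Y^\sharp(z)=\Phi'(e^\sigma z).
\end{align}
In this variable, \eqref{LKs}, and for $\sigma=0$ also \eqref{LK}, becomes
$$
\p_tY=\cG_\sigma(Y):=Y^\sharp\,P_\sigma\cH\big[|Y^\sharp|^{-\zeta}\big].
$$
The derivative of $\cG_\sigma$ at a point with $Y^\sharp=e$ is
\begin{align}\label{A}
A[e,\sigma]y=p\,y^\sharp-\zeta e\,P_\sigma\cH\big[w\Re(y^\sharp/e)\big],\qquad w=|e|^{-\zeta},\quad p=P_\sigma\cH[w].
\end{align}
In particular $A^0_t=A[\phi_t',0]$. Let $N(y)=\cG_\sigma(Y+y)-\cG_\sigma(Y)-A[e,\sigma]y$. For non-integer $s>1$, the map $e\mapsto|e|^{-\zeta}$ is smooth on the nonvanishing elements of the H\"older algebra $\cC^{s-1}$. Hence, if $\|e\|_{s-1}$ and $\|1/e\|_\infty$ are bounded and $\|y\|_s,\|\tilde y\|_s$ are small, then uniformly in $\sigma$,
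\begin{align}\label{N}
\|N(y)-N(\tilde y)\|_{s-1}\preceq(\|y\|_s+\|\tilde y\|_s)\|y-\tilde y\|_s,\qquad N(0)=0 .
\end{align}

The next lemma describes the effect of one particle.

\begin{lemma}\label{Jump}
Let $\sigma\leq1$ and let $\sqrt c/\sigma$ be sufficiently small. Let $\Phi$ be univalent on $\mD$, with a simple pole at infinity and $|\Phi'|\asymp1$ on $|\omega|=e^\sigma$. Put
$$
J_\theta(\omega)=\frac{\Phi(F_{c(\theta),\theta}(\omega))-\Phi(\omega)}{\omega}.
$$
Then for $\sigma/2\leq\log|\omega|\leq T+2$ and $r=|\omega-e^{i\theta}|$,
\begin{align}\label{J}
|J_\theta(\omega)|\preceq\frac cr,\qquad |J_\theta(\omega)-c(\theta)\Phi'(\omega)H_\theta(\omega)|\preceq\frac{c^2}{\sigma r^2}.
\end{align}
\end{lemma}
\begin{proof}
By the maximum principle, $|\Phi'|\preceq1$ on $|\omega|\geq e^\sigma$. Koebe's theorem gives $|\Phi''/\Phi'|\leq4/(|\omega|-1)$. Hence $|\Phi'|\preceq1$ on $|\omega|\geq e^{\sigma/2}$, and $|D^2\Phi|\preceq1/\sigma$ for $\sigma/2\leq\log|\omega|\leq T+3$.

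Write $F_{c(\theta),\theta}(\omega)=\omega e^{\ell}$. We have $c(\theta)\asymp c$ and $r\succeq\sigma\gg\sqrt c$. By \eqref{P} and the evenness of $m_{c(\theta)}$,
$$
\Re\ell\geq0,\qquad |\ell|\preceq c/r,\qquad |\ell-c(\theta)H_\theta(\omega)|\preceq c^2/r^3 .
$$
Since $\Re\ell\geq0$, Taylor's formula for $u\mapsto\Phi(\omega e^{u\ell})$ on $[0,1]$ gives $J_\theta(\omega)=\Phi'(\omega)\ell+O(|\ell|^2/\sigma)$. Both bounds follow.
\end{proof}

\section{The linearized equation}

Evolution equations below are understood in integrated form, for each Fourier coefficient. The following estimate is the basis of the proof.

\begin{lemma}\label{Lin}
Let $\zeta\leq1$ and $n\geq|s|+5$. Let $e_t\in\cC^n_-$ be measurable in $t$, with $\|e_t\|_n\leq R$ and $|e_t|\geq1/R$ on $\mT$. There are $\sigma_0,C>0$, depending only on $\zeta,n,s,R$ and an upper bound for $T$, with the following property. Let $0\leq\sigma\leq\sigma_0$ and $y_0\in\cC^s_-$, and let $f$ and $g$ be bounded measurable paths in $\cC^s_-$ and $\cC^{s-1}_-$, where $g=0$ if $\zeta=1$ and $\sigma=0$. Then
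$$
\p_ty=A[e_t,\sigma]y+f+g
$$
has a unique bounded solution in $\cC^s_-$ starting from $y_0$, and
\begin{align}\label{Sch}
\|y_t\|_s\leq C\Big(\|y_0\|_s+\int_0^t\|f_u\|_s\dif u+\kappa\sup_{u<t}\|g_u\|_{s-1}\Big).
\end{align}
If $\zeta<1$, the last term may be replaced by
\begin{align}\label{Sm}
\int_0^t(t-u)^{-3/4}\|g_u\|_{s-3/4}\dif u .
\end{align}
\end{lemma}
\begin{proof}
Write $A=A[e_t,\sigma]$. By Lemma \ref{Com}, $A$ is bounded from $\cC^s_-$ to $\cC^{s-1}_-$. We first prove the estimates for a bounded solution. Put $y_j=\Delta_jy$.

(1) For $j\geq1$, the multiplier $\mathfrak m_j=\Delta_jP_\sigma\Pi$ is of type $j$, uniformly in $\sigma$, and
$$
\Delta_jP_\sigma\cH\big[w\Re(y^\sharp/e)\big]=\mathfrak m_j\big[(w/e)\,y^\sharp+(w/\bar e)\,\overline{y^\sharp}\,\big],\qquad \mathfrak m_j\overline{y^\sharp}=0 .
$$
We commute $p$, $e$, $w/e$ and $w/\bar e$ with the multipliers, using Lemma \ref{Com} with $r=s-1$. The result is
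\begin{align}\label{Loc}
\Delta_jAy=B(t,\theta)y_j+r_j,\qquad B:=pD-\zeta wP_\sigma D,\qquad \|r_j\|_\infty\preceq2^{-js}\|y\|_s .
\end{align}
Let $b=\Im p$. Since $\Re p=P_\sigma w$, the operator $B-b\p_\theta$, with its coefficients frozen at $(t,\theta)$, multiplies $z^{-k}$ by $-\lambda(t,\theta,k)$, where
$$
\lambda=k\big(P_\sigma w-\zeta we^{-\sigma k}\big)=k\big(w(1-\zeta e^{-\sigma k})+O(\sigma)\big).
$$
Put $\mu_j=2^j$ if $\zeta<1$, and $\mu_j=2^j\min(1,\sigma2^j)$ if $\zeta=1$. There are $j_0\geq2$ and $\sigma_0,\eps_0>0$ such that for $j\geq j_0$, $\sigma\leq\sigma_0$ and $2^{j-2}\leq k\leq2^{j+2}$,
\begin{align}\label{Sym}
\lambda\geq2\eps_0\mu_j,\qquad |\p_k^i\lambda|\preceq\mu_j2^{-ji}\quad(i\leq4).
\end{align}

(2) Fix $j\geq j_0$, $t$ and $\theta_0$. Let $X$ solve $\dot X_u=-b(u,X_u)$ with $X_t=\theta_0$, and put $\tilde y(u,\theta)=y_j(u,X_u+\theta)$. By \eqref{Loc},
$$
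\p_u\tilde y=-\lambda(u,X_u,\cdot)\,\tilde y+Q,
$$
where $\lambda(u,X_u,\cdot)$ acts as a Fourier multiplier. The term $Q$ consists of $r_j$, $\Delta_j(f+g)$ and $(B(u,X_u+\theta)-B(u,X_u))y_j$. The coefficients of $B$ are Lipschitz in $\theta$, so by Bernstein's inequality
$$
|Q(u,\theta)|\preceq(1+2^j|\theta|)\,2^{-js}\|y_u\|_s+\|\Delta_j(f_u+g_u)\|_\infty .
$$
Multiply the propagator $\exp(-\int_u^t\lambda(u',X_{u'},k)\dif u')$ by a smooth dyadic cutoff which equals one on the frequencies of $y_j$. By \eqref{Sym}, the product is $e^{-\eps_0\mu_j(t-u)}$ times a multiplier of type $j$. We apply Duhamel's formula at $\theta=0$ and use \eqref{Ker}. As $\theta_0$ is arbitrary,
\begin{align}\label{Blk}
\|y_j(t)\|_\infty\preceq\|y_j(0)\|_\infty+\int_0^te^{-\eps_0\mu_j(t-u)}\Big(2^{-js}\|y_u\|_s+\|\Delta_j(f_u+g_u)\|_\infty\Big)\dif u .
\end{align}
For $j<j_0$ this is immediate from the boundedness of $A$. Now
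$$
\int_0^te^{-\eps_0\mu_j(t-u)}\dif u\preceq\min(1,\mu_j^{-1})\preceq\kappa2^{-j}.
$$
So \eqref{Sch} follows from \eqref{Blk} and Gronwall's inequality. If $\zeta<1$, then $2^{3j/4}e^{-\eps_0\mu_j(t-u)}\preceq(t-u)^{-3/4}$. The integral of \eqref{Sm} over $[0,t]$ is bounded by a constant times its value at $t$, so Gronwall's inequality also gives the second version. Uniqueness follows.

(3) For existence, let $A_\vartheta=\vartheta A+(1-\vartheta)D$, $\vartheta\in[0,1]$. Steps (1) and (2) apply to $A_\vartheta$, with $\mu_j$ replaced by $\vartheta\mu_j+(1-\vartheta)2^j\geq\mu_j$. Thus \eqref{Sch} holds uniformly in $\vartheta$. For $\vartheta<1$ it also holds with $\kappa$ replaced by $(1-\vartheta)^{-1}$, with no restriction on $g$. The problem for $A_0=D$ is solved by the semigroup $P_t$. By the method of continuity, the problem for $A_\vartheta$ is solvable for every $\vartheta<1$. As $\vartheta\uparrow1$, the solutions are bounded in $\cC^s$ and their Fourier coefficients are equi-Lipschitz in time. A subsequence converges uniformly in $\cC^{s-1/2}$, and its limit is the required solution.
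\end{proof}

For a regular solution $\phi$, put $Y^0_t=\phi_t/z$. By the equation, $Y^0$ is Lipschitz in time with values in $\cC^{19}$. Hence $|\phi_t'|\asymp1$ on $\mT$, and so on $\overline\mD$.

\begin{proposition}\label{Pr}
(a) Let $\zeta\leq1$ and let $\phi$ be a regular solution on $[0,T]$. For small $\sigma>0$, the problem $\p_tY=\cG_\sigma(Y)$, $Y_0=P_\sigma Y^0_0$, has a unique solution $Y^\sigma$ satisfying
\begin{align}\label{Ys}
\sup_{t\leq T}\|Y^\sigma_t-Y^0_t\|_{23/2}\leq C\sigma .
\end{align}
(b) Let $\zeta<1$ and let $\phi_0$ map $\mD$ conformally onto the exterior of a $C^\infty$ Jordan curve, with $\phi_0'(\infty)>0$. Then \eqref{LK} has a regular solution on $[0,T]$ for some $T>0$.
\end{proposition}
\begin{proof}
Let $\bar Y$ be a path such that $\bar Y^\sharp$ satisfies the assumptions of Lemma \ref{Lin} for a non-integer $s>1$. Put $f=\cG_\sigma(\bar Y)-\p_t\bar Y$. Then $\bar Y+y$ solves the equation exactly when
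$$
\p_ty=A[\bar Y^\sharp,\sigma]y+f+N(y).
$$
Suppose that $\|y_0\|_s+\sup_t\|f_t\|_s\leq\eps_1$ and that $\kappa\eps_1$ is small. By \eqref{Sch} and \eqref{N}, Picard's iteration is a contraction on a ball of radius $C\eps_1$ in the space of bounded paths in $\cC^s_-$.

For (a), take $\bar Y=Y^0$ and $s=23/2$. By \eqref{Ps} we may take $\eps_1\asymp\sigma$, and $\kappa\sigma\to0$.

For (b), take $\sigma=0$, $\bar Y_t=Y^0_0+t\cG_0(Y^0_0)$ and $s=41/2$. Here $\eps_1\preceq T$. For small $T$, the derivative of $\phi_t-\phi_0$ is uniformly small and $\phi_0$ is bi-Lipschitz on $\overline\mD$, so $\phi_t$ is univalent. The equation keeps $\phi_t'(\infty)$ positive.
\end{proof}

We define $\phi^\sigma_t(\omega)=\omega Y^\sigma_t(e^{-\sigma}\omega)$. It solves \eqref{LKs}, and $|\phi^\sigma_t-\phi_t|\preceq\sigma|\omega|$ by \eqref{Ys} and \eqref{Ps}. Put $A^\sigma_t=A[(Y^\sigma_t)^\sharp,\sigma]$. By \eqref{Ys}, Lemma \ref{Lin} applies to $A^\sigma$ for all $|s|\leq5$, with constants independent of $\sigma$.

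Since $H_\theta\in\cC^{-1}_-$, we may define $\Gamma_t(\cdot\,;u,\theta)$, $t\geq u$, as the solution of $\p_t\Gamma=A^0_t\Gamma$ which equals $\phi_u'H_\theta$ at time $u$. Put
$$
\beta_u(\theta)=\cH[w_u](e^{i\theta})-\zeta w_u(\theta),\qquad\text{so that}\qquad\Re\beta_u(\theta)=(1-\zeta)w_u(\theta).
$$
If $\beta$ stays in a compact subset of $\{\Re\beta>0\}$, then for $1\leq|x|\leq2$ and $0<\tau\leq T$ we have $|e^{\tau\beta}x-1|\succeq|x-1|+\tau$. Indeed, the left side is at least $\tau\Re\beta$ and at least $|x-1|-C\tau$. Consequently,
\begin{align}\label{Hb}
|(D^iH)(e^{\tau\beta}x)|\preceq(|x-1|+\tau)^{-1-i},\qquad i=0,1 .
\end{align}

\begin{lemma}\label{Fund}
Let $\zeta<1$. Uniformly in $z\in\mD$, $\theta$ and $u<t$,
$$
\Gamma_t(z;u,\theta)=\phi_t'(z)\,H_\theta\big(e^{(t-u)\beta_u(\theta)}z\big)+O\big((t-u)^{-1/4}\big).
$$
\end{lemma}
\begin{proof}
Fix $u,\theta$. Write $\tau=t-u$, $\beta=\beta_u(\theta)$, $h_t(z)=H_\theta(e^{\tau\beta}z)$ and $k_t=\phi_t'h_t$. Then $\p_th=\beta Dh$. Also $\cH[\Re Dh]=Dh$, because $Dh$ vanishes at infinity. With $p_t=\cH[w_t]$, this gives
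$$
g_t:=A^0_tk_t-\p_tk_t=\phi_t'\Big\{\big(p_t-p_u(e^{i\theta})\big)Dh-\zeta\cH\big[(w_t-w_u(\theta))\Re Dh\big]\Big\}+g_t',
$$
where $\|g_t'\|_{L^2}\preceq\|h_t\|_{L^2}$. At a point $z\in\mT$, both differences of coefficients are $O(|z-e^{i\theta}|+\tau)$. By \eqref{Hb} and the boundedness of $\cH$ on $L^2$,
$$
\|g_t\|_{-1/2}\preceq\|g_t\|_{L^2}\preceq\big\|(|\cdot-e^{i\theta}|+\tau)^{-1}\big\|_{L^2}\preceq\tau^{-1/2}.
$$
The difference $x=\Gamma-k$ solves $\p_tx=A^0x+g$ and vanishes at time $u$. By \eqref{Sm} with $s=1/4$,
$$
\|x_t\|_{1/4}\preceq\int_u^t(t-u')^{-3/4}(u'-u)^{-1/2}\dif u'\preceq\tau^{-1/4}.
$$
To justify this despite the singularity of $g$, replace $g$ by zero on $[u,u+1/i]$. Since $g$ is bounded in $\cC^{-2}$, the corresponding solutions converge to $x$ in $\cC^{-2}$ as $i\to\infty$, by \eqref{Sch}. The maximum principle now extends the bound from $\mT$ to $\mD$.
\end{proof}

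\section{Proof of Theorem \ref{Main}}

Under the assumptions of either (i) or (ii) we have $\kappa\rho\leq c^\eps$ and $\sigma\geq\sqrt c$. Fix $0<\gamma<\min(\nu,1)/10$, where for (ii) we take $\nu=\eps/2$. Put
$$
\delta=c^{-3\gamma}\rho,\qquad\text{so that}\qquad\kappa\delta\leq c^{\eps/2}.
$$
Let $Y_t$ be associated with $\Phi_t$ by \eqref{Y}, and define
$$
y_t=Y_t-Y^\sigma_t,\qquad \tau_*=T\wedge\inf\{t:\|y_t\|_{1+\gamma}>\delta\}.
$$
Before $\tau_*$ we have $|Y_t^\sharp|\asymp1$ on $\mT$. So the total jump rate is $O(1/c)$, there are finitely many jumps up to $\tau_*$, and Lemma \ref{Jump} applies to each of them.

Let $\tilde\pi(\dif u,\dif\theta)$ be the point measure of attachment times and angles minus its compensator $c^{-1}|Y^\sharp_{u-}(e^{i\theta})|^{-\eta}\dif u\,\dif\theta$. Let $J_{u,\theta}$ be the function of Lemma \ref{Jump} for $\Phi=\Phi_{u-}$, and put
$$
M_t(z)=\int_0^{t\wedge\tau_*}\!\!\!\int_\mT J_{u,\theta}(e^\sigma z)\,\tilde\pi(\dif u,\dif\theta).
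$$
The product of the rate and the capacity in \eqref{ALE} is $|Y^\sharp(e^{i\theta})|^{-\zeta}$. Hence for $t\leq\tau_*$,
$$
Y_t=Y_0+\int_0^t\big(\cG_\sigma(Y_u)+E_u\big)\dif u+M_t,
$$
where $E_u$ is holomorphic on $\{|z|>e^{-\sigma}\}\cup\{\infty\}$. By \eqref{J} and $\int_\mT r^{-2}\dif\theta\preceq1/\sigma$, we have $|E_u|\preceq c/\sigma^2$ on $|z|=e^{-\sigma/2}$. The maximum principle and \eqref{Cau} give $\|E_u\|_\gamma\preceq c\sigma^{-2-\gamma}\leq\delta^2$. Subtracting the equation of $Y^\sigma$ and using \eqref{N}, we obtain
\begin{align}\label{Eq}
y_t=\int_0^t\big(A^\sigma_uy_u+N(y_u)+E_u\big)\dif u+M_t,\qquad \sup_{u<\tau_*}\|N(y_u)+E_u\|_\gamma\preceq\delta^2 .
\end{align}
Define $Z_t=\int_0^tP_{t-u}\,\dif M_u$, so that $Z_t=\int_0^tDZ_u\dif u+M_t$.

\begin{lemma}\label{Conv}
For each $m$ and all small $c$, with probability at least $1-c^m$,
\begin{align}\label{Z}
\sup_{t\leq T}\|Z_t\|_\gamma\preceq c^{1/2-2\gamma},\qquad \sup_{t\leq T}\|Z_t\|_{1+\gamma}\preceq c^{1/2-2\gamma}/\sigma .
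\end{align}
\end{lemma}
\begin{proof}
For $\sigma/2\leq\log|x|\leq T+2$ and $t\leq t(x):=T\wedge(\log|x|-\sigma/2)$, put
$$
U_t(x)=\int_0^{t\wedge\tau_*}\!\!\!\int_\mT J_{u,\theta}(e^{-u}x)\,\tilde\pi(\dif u,\dif\theta).
$$
Then $Z_t(z)=U_t(e^{t+\sigma}z)$. For fixed $x$, $U(x)$ is a martingale. By \eqref{J}, its jumps are $O(c/\sigma)=O(\sqrt c)$, and its predictable bracket is at most a constant times
$$
\int_0^{t(x)}\frac{c\,\dif u}{\log|x|-u}\preceq c\log(1/c).
$$
The Burkholder--Rosenthal inequality (see \cite{LLP}) states that a martingale starting from zero, with jumps at most $b$ and predictable bracket at most $V$, satisfies $\mE\sup|U|^q\leq C_q(V^{q/2}+b^q)$ for $q\geq2$. Thus
$$
\mE\sup_{t\leq t(x)}|U_t(x)|^q\preceq(c\log(1/c))^{q/2}.
$$
Let $|z|=e^{-\sigma/4}$ and $t\leq T$. All points $x$ within distance $\sigma/8$ of $e^{t+\sigma}z$ satisfy $t(x)\geq t$. Since $|U_t|^q$ is subharmonic,
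$$
\sup_{t\leq T}\sup_{|z|=e^{-\sigma/4}}|Z_t(z)|^q\preceq\sigma^{-2}\int_{\sigma/2\leq\log|x|\leq T+2}\ \sup_{t\leq t(x)}|U_t(x)|^q\,\dif{\rm Area}(x).
$$
Take expectations, use $\sigma^{-2}\leq1/c$, and choose $q$ large. By Markov's inequality, with probability at least $1-c^m$ we have $|Z_t|\leq c^{1/2-\gamma}$ on $|z|=e^{-\sigma/4}$ for all $t\leq T$. The maximum principle, \eqref{Cau} and $\sigma^{-\gamma}\leq c^{-\gamma}$ give \eqref{Z}.
\end{proof}

For a bounded path $M$ in $\cC^{-2}_-$ and $0\leq\sigma\leq\sigma_0$, define $\cS_\sigma M=M+x$, where $\p_tx=A^\sigma x+A^\sigma M$ and $x_0=0$. By Lemma \ref{Lin}, $\cS_\sigma M$ is the unique bounded solution in $\cC^{-3}_-$ of $y_t=\int_0^tA^\sigma_uy_u\dif u+M_t$, and
\begin{align}\label{S}
\|(\cS_\sigma M)_t-M_t\|_{-3}\preceq\int_0^t\|M_u\|_{-2}\dif u .
\end{align}

We can now give the proof of the main result.

\begin{proof}[Proof of Theorem \ref{Main}]
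The solution $\phi^\sigma$ was constructed in Section 3. We proceed in five steps.

(1) \emph{Proof of \eqref{LLN}.} Work on the event of Lemma \ref{Conv}. Let $y^L=\cS_\sigma M$ and $y^R=y-y^L$. The difference $x=y^L-Z$ solves
$$
\p_tx=A^\sigma x+(A^\sigma-D)Z,\qquad x_0=0 .
$$
By \eqref{Sch} with $s=\gamma$ and $s=1+\gamma$, and by \eqref{Z},
$$
\sup_{t\leq T}\|y^L_t\|_\gamma\preceq\kappa c^{1/2-2\gamma},\qquad \sup_{t\leq T}\|y^L_t\|_{1+\gamma}\preceq c^{\gamma}\delta .
$$
By \eqref{Eq}, $y^R$ solves $\p_ty^R=A^\sigma y^R+N(y)+E$ on $[0,\tau_*]$ and starts from zero. We apply \eqref{Sch} twice, treating the source first as $f$ with $s=\gamma$, and then as $g$ with $s=1+\gamma$. This gives
\begin{align}\label{R}
\sup_{t\leq\tau_*}\|y^R_t\|_\gamma\preceq\delta^2,\qquad \sup_{t\leq\tau_*}\|y^R_t\|_{1+\gamma}\preceq\kappa\delta^2\leq c^{\eps/2}\delta .
\end{align}
Hence $\|y_t\|_{1+\gamma}\leq\delta/2$ for all $t\leq\tau_*$ when $c$ is small. Since $y$ is right-continuous in $\cC^{1+\gamma}$, this forces $\tau_*=T$. Moreover,
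$$
\|y_t\|_\infty\preceq\kappa c^{1/2-2\gamma}+c^{-6\gamma}\rho^2,\qquad \|y^\sharp_t\|_\infty\preceq c^{-3\gamma}\rho .
$$
As $6\gamma<\nu$, estimate \eqref{LLN} follows from \eqref{Y} and the maximum principle.

(2) \emph{The Hausdorff distance.} Let $\eps_1=\sigma+c^{-\nu}\rho^2$ and $\mathcal K_t=\mC\setminus\phi_t(\mD)$. Since $c^{-\nu}\kappa\sqrt c\leq\sigma$, the curves $\theta\mapsto\Phi_t(e^{\sigma+i\theta})$ and $\theta\mapsto\phi_t(e^{i\theta})$ differ by at most $C\eps_1$. If ${\rm dist}(x,\mathcal K_t)>C\eps_1$, both curves have winding number zero about $x$. By the argument principle, $x\in\Phi_t(\mD)$, that is, $x\notin K_t$.

Conversely, $\mathcal K_0=K_0\subset K_t$. Let $x\in\mathcal K_t\setminus\mathcal K_0$. Then $x\in\phi_u(\mT)$ for some $u\leq t$, since otherwise the winding number of $\phi_u(\mT)$ about $x$ would remain zero. So $|x-\Phi_u(\omega)|\leq C\eps_1$ for some $\omega$ with $|\omega|=e^\sigma$. The Schwarz--Pick lemma, applied to $1/\Phi_u^{-1}$ on the largest disc about $\Phi_u(\omega)$ which avoids $K_u$, gives
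$$
{\rm dist}(\Phi_u(\omega),K_u)\leq|\Phi_u'(\omega)|(|\omega|^2-1)\preceq\sigma .
$$
As $K_u\subset K_t$, part (i) is proved.

(3) \emph{Convergence of the martingale.} Assume the hypotheses of (ii). Then $\rho^2\leq c^{1/2+2\eps}$, so $\delta^2=o(\sqrt c)$, and in particular $\delta^2=o(\sigma)$. Put
$$
V^\sigma_{u,\theta}=|\phi_u'(e^{i\theta})|^{-\alpha}\,\phi_u'\,P_\sigma H_\theta,\qquad \bar M_t=c\int_0^{t\wedge\tau_*}\!\!\!\int_\mT V^\sigma_{u,\theta}\,\tilde\pi(\dif u,\dif\theta).
$$
For $u\leq\tau_*$ we have $Y^\sharp_{u-}=\phi_u'+O(\delta+\sigma)$ on $\mT$. By \eqref{J} and $c/\sigma^2\leq\delta$,
$$
|J_{u,\theta}(e^\sigma z)-cV^\sigma_{u,\theta}(z)|\preceq\frac{(\delta+\sigma)c}{|e^\sigma z-e^{i\theta}|},\qquad z\in\mT .
$$
Doob's inequality in $L^2(\mT)$ therefore gives
\begin{align}\label{MM}
\mE\sup_{t\leq T}\|M_t-\bar M_t\|_{L^2}^2\preceq c\,(\delta+\sigma)^2/\sigma=o(c).
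\end{align}

Let $W\subset\cC^{-2}_-$ be the real Hilbert space of series $\sum_{k\geq0}f_kz^{-k}$ with $\sum(1+k)^{-2}|f_k|^2<\infty$. The coefficients of $H$ are bounded. Hence $(u,\theta,\sigma)\mapsto V^\sigma_{u,\theta}$ is continuous from $[0,T]\times\mT\times[0,1]$ into $W$, and has compact range. The $W$-valued martingale $c^{-1/2}\bar M$ has jumps $O(\sqrt c)$. Its predictable covariation is
$$
\int_0^{t\wedge\tau_*}\!\!\!\int_\mT|Y^\sharp_u(e^{i\theta})|^{-\eta}\,V^\sigma_{u,\theta}\otimes V^\sigma_{u,\theta}\,\dif\theta\,\dif u .
$$
By step (1), this converges in probability to the covariance of the process $\cM_t$ in \eqref{SPDE}.

We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. It states that finite-dimensional martingales with uniformly vanishing jumps, whose continuous predictable brackets converge in probability to a continuous deterministic limit, converge in law to the Gaussian martingale with that bracket. This applies to every finite-rank projection of $c^{-1/2}\bar M$. By compactness of the range of $V$ and Doob's inequality, the complementary projections are uniformly small in mean square as the rank grows. The same bound shows that $\cM$ has continuous paths in $W$. Together with \eqref{MM}, this proves that $c^{-1/2}M\to\cM$ in law in $D([0,T];W)$.

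(4) \emph{Proof of (ii).} Define $\cY=\cS_0\cM$, which is the solution of \eqref{SPDE}. By \eqref{Ys}, \eqref{Ps} and Lemma \ref{Com},
$$
\|(A^\sigma_t-A^0_t)y\|_{-5}\preceq\sigma\|y\|_{-3}.
$$
The difference $x=\cS_\sigma M-\cS_0M$ solves $\p_tx=A^0x+(A^\sigma-A^0)\cS_\sigma M$. So by \eqref{Sch} and \eqref{S},
$$
\sup_t\|(\cS_\sigma M)_t-(\cS_0M)_t\|_{-5}\preceq\sigma\sup_t\|M_t\|_{-2}.
$$
Since $\cM$ is continuous, Skorokhod's representation lets us assume that $c^{-1/2}M\to\cM$ uniformly in $W$. It follows that $c^{-1/2}y^L\to\cY$ uniformly in $\cC^{-5}$. By \eqref{R} and $\delta^2=o(\sqrt c)$, we have $c^{-1/2}y^R\to0$ uniformly, in probability. Finally,
$$
\frac{\Phi_t(z)-\phi_t^\sigma(z)}z=y_t(e^{-\sigma}z),
$$
and the norm of $\cC^{-5}_-$ controls a function and its derivative on $\{|z|\geq r'\}$ for every $r'>1$. This proves (ii).

(5) \emph{Proof of (iii).} The operator $\cS_0$ maps the path $t\mapsto1_{t\geq u}\phi_u'H_\theta$ to the path $t\mapsto1_{t\geq u}\Gamma_t(\cdot\,;u,\theta)$. By \eqref{S}, the functional $M\mapsto(\cS_0M)_t(z)-M_t(z)$ is bounded on $L^2([0,T];W)$, so it commutes with Wiener integrals. Hence
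$$
\cY_t(z)=\int_0^t\!\!\int_\mT\Gamma_t(z;u,\theta)G_u(\theta)\,\xi(\dif u,\dif\theta).
$$
Write $\tau=t-u$, $r=|z-e^{i\theta}|$ and $r'=|z'-e^{i\theta}|$. The functions $\tau^{-1/2}$, $\tau^{-1/4}(r+\tau)^{-1}$ and $\tau^{-1/4}(r'+\tau)^{-1}$ have bounded integrals with respect to $\dif u\,\dif\theta$. By Lemma \ref{Fund} and \eqref{Hb}, the left side of \eqref{COV} therefore equals
$$
\int_0^t\!\!\int_\mT G_u(\theta)^2\,\Re H_\theta(e^{\tau\beta_u(\theta)}z)\,\Re H_\theta(e^{\tau\beta_u(\theta)}z')\,\dif\theta\,\dif u+O(1).
$$
Replace $G_u(\theta)$ and $\beta_u(\theta)$ by their values $G$ and $\beta$ at $(t,\arg z)$. This changes them by $O(r+\tau)$. By \eqref{Hb}, it changes the integrand by at most a constant times
$$
\frac1{r'+\tau}+\frac{\tau}{(r+\tau)(r'+\tau)}+\frac{\tau}{(r'+\tau)^2}\preceq\frac1{r'+\tau},
$$
which has a bounded integral. Since $H(x)=1+2\sum_{k\geq1}x^{-k}$, the frozen integral is
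$$
G^2\int_0^t\Big(1+2\Re\sum_{k\geq1}e^{-2k\tau\Re\beta}(z\overline{z'})^{-k}\Big)\dif\tau=\frac{G^2}{\Re\beta}\,\log\frac1{|z\overline{z'}-1|}+O(1).
$$
Finally, with $\phi_t'$ evaluated at $z/|z|$,
$$
\frac{G^2}{\Re\beta}=\frac{|\phi_t'|^{-2\alpha-\eta}}{(1-\zeta)|\phi_t'|^{-\alpha-\eta}}=\frac{|\phi_t'|^{-\alpha}}{1-\zeta}.
$$
This is \eqref{COV}, and the proof is finished.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHZ} Z.-Q. Chen, Z. Hao and X. Zhang, H\"older regularity and gradient estimates for SDEs driven by cylindrical $\alpha$-stable processes, arXiv:2001.03873.

\bibitem{DD} G. Da Prato and A. Debussche, Two-dimensional Navier--Stokes equations driven by a space-time white noise, J. Funct. Anal. 196 (2002), 180--210.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, Markov Processes: Characterization and Convergence, Wiley, 1986.

\bibitem{HL} M. B. Hastings and L. S. Levitov, Laplacian growth as one-dimensional turbulence, Physica D 116 (1998), 244--252.

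\bibitem{Hi} F. Higgs, Tip growth in a strongly concentrated aggregation model follows local geodesics, arXiv:2304.04417.

\bibitem{JST1} F. Johansson Viklund, A. Sola and A. Turner, Scaling limits of anisotropic Hastings--Levitov clusters, Ann. Inst. Henri Poincar\'e Probab. Stat. 48 (2012), 235--257.

\bibitem{JST2} F. Johansson Viklund, A. Sola and A. Turner, Small-particle limits in a regularized Laplacian random growth model, Comm. Math. Phys. 334 (2015), 331--366.

\bibitem{LLP} E. Lenglart, D. L\'epingle and M. Pratelli, Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales, S\'eminaire de Probabilit\'es XIV, Lecture Notes in Math. 784, Springer, 1980.

\bibitem{NST1} J. Norris, V. Silvestri and A. Turner, Scaling limits for planar aggregation with subcritical fluctuations, Probab. Theory Related Fields 185 (2023); arXiv:1902.01376.

\bibitem{NST2} J. Norris, V. Silvestri and A. Turner, Stability of regularized Hastings--Levitov aggregation in the subcritical regime, Comm. Math. Phys. 405 (2024); arXiv:2105.09185.

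\bibitem{NT} J. Norris and A. Turner, Hastings--Levitov aggregation in the small-particle limit, Comm. Math. Phys. 316 (2012), 809--841.

\bibitem{Si} V. Silvestri, Fluctuation results for Hastings--Levitov planar growth, Probab. Theory Related Fields 167 (2017), 417--460.

\bibitem{STV} A. Sola, A. Turner and F. Viklund, One-dimensional scaling limits in a planar Laplacian random growth model, Comm. Math. Phys. 371 (2019), 285--329.

\bibitem{XZ} L. Xie and X. Zhang, Heat kernel estimates for critical fractional diffusion operators, Studia Math. 224 (2014), 221--263.

\end{thebibliography}
\end{document}
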